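\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Subelliptic varieties are images of affine spaces]{A short proof that subelliptic varieties are images of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of Kusakabe's theorem that a smooth subelliptic variety of dimension $d$ is the image of the smooth locus of a morphism from $\bA^{d+1}$.
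    The proof starts from the definition and handles one spray at a time.
    As a supplement, we show that $\bA^{d+1}$ can be replaced by $\bA^d$, which answers a question of Forstneri\v{c}.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Gromov's ellipticity \cite{Gromov1989} and Forstneri\v{c}'s subellipticity \cite{Forstneric2002} arose in Oka theory as sufficient conditions for the Oka principle (see \cite{Zaidenberg} for the algebraic theory).
They provide a variety\footnote{Varieties are irreducible and defined over $\bC$, points are closed points, and the topology is the Zariski topology.} with a large supply of morphisms from affine spaces.
We measure the size of such a morphism by the following set.

\begin{definition}
    Let $f:X\to Y$ be a morphism of smooth varieties, and let $\Sing(f)$ be the closed set where $f$ is not smooth, that is, where $df$ is not surjective.
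    We write
    \[
        R(f)=f(X\setminus\Sing(f)).
    \]
    This is an open subset of $Y$, because smooth morphisms are open.
\end{definition}

Our aim is a simpler proof of the following result.

\begin{theorem}[{Kusakabe \cite[Theorem 1.2]{Kusakabe}}]
    \label{theorem:main}
    Let $Y$ be a smooth subelliptic variety of dimension $d$.
    Then some morphism $f:\bA^{d+1}\to Y$ satisfies $R(f)=Y$.
    In particular, $f$ is surjective.
\end{theorem}

Surjections from affine spaces had been constructed earlier by Forstneri\v{c} \cite[Theorem 1.6]{Forstneric2017} for proper subelliptic varieties and by Arzhantsev \cite{Arzhantsev} for very flexible varieties.
Kusakabe's proof obtains a dominant morphism from Gromov's condition $\Ell_1$.
It then forms the composed spray of a dominating family, uses the smoothness of the associated morphism to $Y\times Y$ near the zero section, and reaches the missing points by comparing dimensions of fibers.
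Arzhantsev, Kaliman and Zaidenberg \cite[Remarks 1.9.4]{AKZ} sketched a short variant for proper $Y$.
It needs a rational curve through finitely many given points, and a single dominating spray, which exists by a theorem of Kaliman and Zaidenberg \cite{KZ}.

The proof below needs none of these ingredients.
Suppose that $g:\bA^n\to Y$ has $\emptyset\neq R(g)\neq Y$.
At a smooth point of the complement of $R(g)$, some spray has a direction which is not tangent to this complement.
We observe that this one tangent vector suffices to enlarge $R(g)$, although the spray need not be dominating.
Since $Y$ is Noetherian, finitely many enlargements exhaust it.
Two ideas are kept from \cite{Kusakabe}: to look at the fiber of a spray over a missing point, and to lower the dimension of the source at the end by interpolating between affine subspaces.

For proper $Y$, Forstneri\v{c} obtained the source $\bA^d$ by analytic approximation, and he asked whether properness is necessary (see \cite{Forstneric2017} and \cite[\S 1]{Kusakabe}).
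One further argument, which plays no role in the proof of Theorem \ref{theorem:main}, shows that it is not.
To our knowledge, this statement is new.

\begin{theorem}
    \label{theorem:sharp}
    Theorem \ref{theorem:main} remains true with $\bA^d$ in place of $\bA^{d+1}$.
\end{theorem}

The complement in $\bA^n$ of a closed subset of codimension at least two is subelliptic (see \cite{Gromov1989} and \cite[\S 2.2]{Zaidenberg}).
This gives the next corollary, special cases of which are due to Barth \cite{Barth} and to Barth and Truong \cite{BarthTruong}.

\begin{corollary}
    If $Z\subset\bA^n$ is closed of codimension at least two, then $\bA^n\setminus Z$ is the image of an endomorphism of $\bA^n$.
\end{corollary}

\section{Sprays and morphisms from affine spaces}
\label{section:sprays}

Only sprays over the identity morphism will occur.

\begin{definition}
    A \emph{spray} $(E,p,s)$ on a smooth variety $Y$ consists of a vector bundle $p:E\to Y$ and a morphism $s:E\to Y$ with $s(0_y)=y$ for all $y\in Y$.
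    We regard the fiber $E_y$ as a subspace of $T_{0_y}E$.
    The variety $Y$ is \emph{subelliptic} if it carries finitely many sprays $(E_j,p_j,s_j)$ such that $\sum_j ds_j(E_{j,y})=T_yY$ for all $y\in Y$.
\end{definition}

We use subellipticity through this immediate consequence:
\begin{equation}
    \label{equation:escape}
    \text{for every subspace $V\subsetneq T_yY$, some spray satisfies $ds(E_y)\not\subset V$.}
    \tag{$*$}
\end{equation}

There is a standard way to apply a spray $(E,p,s)$ to a morphism $g:\bA^n\to Y$ (cf.\ \cite{Forstneric2006, Gromov1989, Kusakabe}).
Like every vector bundle on an affine variety, $g^*E$ is generated by finitely many global sections $\sigma_1,\ldots,\sigma_m$.
Put
\[
    G:\bA^n\times\bA^m\to E,\quad G(x,t)=\sum_{i=1}^m t_i\sigma_i(x),
    \qquad\text{and}\qquad g_s=s\circ G:\bA^{n+m}\to Y.
\]
Then $g_s(x,0)=g(x)$, and $G(x,\cdot)$ is a linear surjection onto $E_{g(x)}$ for each $x$.

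\begin{lemma}
    \label{lemma:growth}
    Let $g:\bA^n\to Y$ be a morphism to a smooth subelliptic variety.
    \begin{enumerate}[leftmargin=*]
        \item \label{item:rank}
        If $\rank dg_0<\dim Y$, then $\rank dg_0<\rank d(g_s)_0$ for some spray.
        \item \label{item:image}
        If $\emptyset\neq R(g)\neq Y$, then $R(g)\subsetneq R(g_s)$ for some spray.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (\ref{item:rank})
    Let $V$ be the image of $dg_0$.
    The image of $d(g_s)_0$ is $V+ds(E_{g(0)})$, so the claim follows from \eqref{equation:escape}.

    (\ref{item:image})
    Give $Z=Y\setminus R(g)$ its reduced structure and let $z$ be a smooth point of $Z$.
    As $\dim Z<\dim Y$, property \eqref{equation:escape} yields a spray $(E,p,s)$ and a vector $v\in E_z$ with
    \[
        w:=ds(v)\notin T_zZ.
    \]
    From $g_s(\cdot,0)=g$ we get $R(g)\subset R(g_s)$, so it suffices to show that $z\in R(g_s)$.

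    The zero section $\iota:Y\to E$ satisfies $s\circ\iota=p\circ\iota=\id_Y$.
    In particular $s$ is smooth at $0_z$.
    Thus the smooth locally closed set $F=s^{-1}(z)\setminus\Sing(s)$ contains $0_z$, and its tangent space there is $\ker ds_{0_z}$.
    The vector $u=d\iota(w)-v$ satisfies
    \[
        ds(u)=0,\qquad dp(u)=w\notin T_zZ.
    \]
    Hence $p$ does not map $F$ into $Z$, and we can pick $e\in F$ with $p(e)\in R(g)$.

    Write $p(e)=g(x)$ with $g$ smooth at $x$, and then $e=G(x,t)$ with $t\in\bA^m$.
    The image of $dG_{(x,t)}$ contains $\ker dp_e$ because $G(x,\cdot)$ is a linear surjection, and $dp_e$ maps this image onto $T_{g(x)}Y$ because $dg_x$ is surjective.
    So $G$ is smooth at $(x,t)$.
    Since $s$ is smooth at $e$, we conclude that $z=s(G(x,t))\in R(g_s)$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:main}

Iterating the lemma gives a surjection from some affine space, and Kusakabe's interpolation argument brings its dimension down to $d+1$.

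\begin{proof}[Proof of Theorem \ref{theorem:main}]
    Start with a constant morphism $\bA^0\to Y$.
    At most $d$ applications of Lemma \ref{lemma:growth}\,(\ref{item:rank}) give a morphism $g$ which is smooth at the origin, so that $R(g)\neq\emptyset$.
    As $Y$ has no infinite strictly increasing chain of open sets, finitely many applications of Lemma \ref{lemma:growth}\,(\ref{item:image}) then give $g:\bA^n\to Y$ with $R(g)=Y$.

    Given $y\in Y$, choose $a\in g^{-1}(y)$ with $dg_a$ surjective.
    Choose an affine linear map $\lambda:\bA^d\to\bA^n$ with $\lambda(0)=a$ whose linear part maps onto a complement of $\ker dg_a$.
    Then $y\in R(g\circ\lambda)$.
    Finitely many of these open sets, say $R(g\circ\lambda_1),\ldots,R(g\circ\lambda_l)$, cover $Y$.
    Take polynomials $L_i\in\bC[t]$ with $L_i(j)=\delta_{ij}$ for $1\le i,j\le l$, and define
    \begin{equation}
        \label{equation:f}
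        f:\bA^1\times\bA^d\to Y,\qquad f(t,x)=g\Bigl(\sum_{i=1}^l L_i(t)\lambda_i(x)\Bigr).
    \end{equation}
    Since $f(i,\cdot)=g\circ\lambda_i$, the set $R(f)$ contains every $R(g\circ\lambda_i)$, and hence equals $Y$.
\end{proof}

\section{Proof of Theorem \ref{theorem:sharp}}
\label{section:sharp}

We restrict \eqref{equation:f} to the graph of a polynomial.
Such graphs are copies of $\bA^d$, and they degenerate to unions of the slices $\{i\}\times\bA^d$.

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
    We may assume that $d\geq1$.
    Before forming \eqref{equation:f}, list each $\lambda_i$ a total of $d+1$ times, and let $l$ denote the new length of the list.
    Then every $y\in Y$ lies in $R(f(i,\cdot))$ for at least $d+1$ indices $i\in\{1,\ldots,l\}$.
    Put $q(t)=\prod_{i=1}^l(t-i)$, and let $W\cong\bA^{d+1}$ be the space of polynomials in $t$ of degree at most $d$.
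    For $(r,c)\in W\times\bA^1$ set
    \[
        P_{r,c}(t,x)=q(t)r(t)-cx_1.
    \]
    Call a triple $(r,c,y)$ \emph{good} if the morphism $(P_{r,c},f):\bA^{d+1}\to\bA^1\times Y$ is smooth at some point over $(0,y)$, and \emph{bad} otherwise.
    A triple is good exactly when $(r,c,0,y)\in R(\Phi)$ for the morphism
    \[
        \Phi(r,c,t,x)=\bigl(r,c,P_{r,c}(t,x),f(t,x)\bigr)\in W\times\bA^1\times\bA^1\times Y.
    \]
    So the bad triples form a closed set.
    Multiplying $(r,c)$ by a nonzero scalar preserves this set, and therefore
    \[
        B_y=\{[r:c]\in\bP(W\oplus\bC):\text{$(r,c,y)$ is bad}\}
    \]
    is closed for each $y\in Y$.

    We claim that $B_y$ misses the hyperplane $c=0$.
    A nonzero $r\in W$ has at most $d$ roots, so there is an index $i$ with $r(i)\neq0$ and $y\in R(f(i,\cdot))$.
    Choose $x$ such that $f(i,x)=y$ and $f(i,\cdot)$ is smooth at $x$.
    At the point $(i,x)$ we have $P_{r,0}=0$ and $dP_{r,0}=q'(i)r(i)\,dt\neq0$, while $df$ maps $\ker dt$ onto $T_yY$.
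    Thus $(r,0,y)$ is good, as claimed.

    A closed subset of a projective space which misses a hyperplane is finite.
    Hence the closed set $\{(r,y)\in W\times Y:\text{$(r,1,y)$ is bad}\}$ has finite fibers over $Y$, and its dimension is at most $d<\dim W$.
    It cannot project onto $W$, so there is an $r$ such that $(r,1,y)$ is good for all $y\in Y$.
    This says that $R(f|_H)=Y$ for the smooth hypersurface
    \[
        H=\{P_{r,1}=0\}=\{x_1=q(t)r(t)\},
    \]
    and the coordinates $(t,x_2,\ldots,x_d)$ identify $H$ with $\bA^d$.
\end{proof}

\begin{remark}
    Neither proof uses analysis or the characteristic of $\bC$.
    Both work over any algebraically closed field once the nodes $1,\ldots,l$ are replaced by $l$ distinct elements of the field.
    Kusakabe already noted in \cite{Kusakabe} that Theorem \ref{theorem:main} extends beyond $\bC$.
\end{remark}

\end{document}
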